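\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\naba}{\nabla_{\mathcal{A}}}
\newcommand{\nabo}{\nabla_{\mathcal{A}_0}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\diva}{\Div_{\mathcal{A}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
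\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[MHD Contact Discontinuities by Picard Iteration]{Contact Discontinuities for the Ideal Compressible Magnetohydrodynamics by Picard Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Xin (\emph{Comm. Pure Appl. Math.} \textbf{77} (2024)) that contact discontinuities in ideal compressible magnetohydrodynamics (MHD) exist locally in time and are unique in $H^m$, $m\ge4$, with no Rayleigh--Taylor sign condition and no loss of derivatives. The new ingredient is a correction of Alinhac's good unknown by a variation of the magnetic field at fixed velocity and total pressure. Since the field is transversal, such a variation can absorb the whole jump of the traction, and the MHD operator differentiates it only in time and along field lines. The resulting energy identity has \emph{no boundary integral}, and it holds for the system with frozen coefficients. The solution is therefore the limit of \emph{the ordinary Picard iteration}, without viscous approximation or Nash--Moser scheme. A single $L^2$ estimate gives the highest order tangential bounds, the convergence of the iteration and the uniqueness.
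\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
The density $\varrho$, velocity $u$, magnetic field $B$ and entropy $s$ of an ideal compressible plasma satisfy
\begin{equation}\label{euler}
\begin{cases}
\dt\varrho+\Div(\varrho u)=0,\qquad \dt(\varrho s)+\Div(\varrho su)=0,\\
\dt(\varrho u)+\Div(\varrho u\otimes u-B\otimes B)+\nabla(P+\frac12|B|^2)=0,\\
\dt B-\curl(u\times B)=0,\qquad \Div B=0,
\end{cases}
\end{equation}
with $P=A\varrho^\gamma e^s$, $A>0$, $\gamma>1$. A contact discontinuity is a surface that moves with the fluid, is nowhere tangent to $B$, and across which $P,u,B$ are continuous while $\varrho$ and $s$ may jump. We study one such surface in the slab $\Omega=\mathbb{T}^2\times(-1,1)$. The walls $\Sigma_\pm=\{x_3=\pm1\}$ are impermeable, perfectly conducting and also transversal to $B$, which amounts to $u=0$ on $\Sigma_\pm$.

\subsection{Related works}
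Morando, Trakhinin and Trebeschi \cite{MTT1,MTT2} constructed MHD contact discontinuities in 2D under a Rayleigh--Taylor sign condition, and Trakhinin and Wang \cite{TW} treated the 3D problem with surface tension. Both constructions use a Nash--Moser iteration and lose derivatives; see \cite{T} for a survey of this approach to characteristic free boundaries.

The problem without sign condition or surface tension was solved by Wang and Xin \cite{WX}. They work in Lagrangian coordinates and deduce from Cauchy's integral that the transversal field gives extra regularity to the interface. Their estimates use a symmetry of the nonlinear problem, and their solution is the inviscid limit of a nonlinear viscous problem which retains it. This requires correctors for the viscous compatibility conditions, a local theory for two-phase viscous MHD, and normal estimates uniform in the viscosity, which depend on a further cancellation. We know of no other proof of their theorem.

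The proof below takes from \cite{WX} the Lagrangian setting, the use of Cauchy's integral, the unknown $\Xi$ in Lemma \ref{chilem} together with the boundary regularity it yields, and the way of correcting smoothed data (compare Rauch and Massey \cite{RM}). The good unknown is due to Alinhac \cite{A}. Normal derivatives are recovered from the transversality and the divergence of the field, as in Yanagisawa and Matsumura \cite{YM} and \cite{MTT1,TW}, and the propagation of the redundant jump conditions was observed in \cite{MTT1}. The iteration follows the classical pattern of boundedness in a high norm and contraction in a low norm \cite{M}. We prove everything that we use from these works. Apart from standard facts on Sobolev spaces, the only result quoted is the classical existence theorem for linear symmetric systems with $C^\infty$ coefficients, Theorem \ref{classical}.

\subsection{Lagrangian reformulation}
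Let $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$ and $\Sigma=\{x_3=0\}$, and let $\jump{f}=f_+-f_-$ be the jump across $\Sigma$. Equations and regularity statements in $\Omega$ are meant in $\Omega_+$ and $\Omega_-$ separately, up to the boundary. For a map $\eta$ put
\[
\cA=(\nabla\eta)^{-T},\quad J=\det\nabla\eta,\quad \cN=J\cA e_3=\p_1\eta\times\p_2\eta,\quad (\naba)_i=\p_i^\cA=\cA_{ij}\p_j,\quad \diva=\naba\cdot{}.
\]
If $\eta$ is the flow map and $(\rho,p,v,b)=(\varrho,P,u,B)\circ\eta$, the problem takes the form
\begin{equation}\label{mhd}
\begin{cases}
\dt\eta=v,\qquad \frac1{\gamma p}\dt p+\diva v=0&\text{in }\Omega,\\
\rho\dt v+\naba(p+\frac12|b|^2)=b\cdot\naba b&\text{in }\Omega,\\
\dt b+b\diva v=b\cdot\naba v,\qquad \diva b=0&\text{in }\Omega,\\
\jump{p}=0,\quad\jump{v}=\jump{b}=0&\text{on }\Sigma,\\
v=0&\text{on }\Sigma_\pm,\\
(\eta,p,v,b)|_{t=0}=(\eta_0,p_0,v_0,b_0),
\end{cases}
\end{equation}
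where $\rho=\rho_0p_0^{-1/\gamma}p^{1/\gamma}$. It is part of the notion of solution that $p>0$ and $J\ne0$. The quantities $\cA_0,J_0,\cN_0$ are those of $\eta_0$.

\subsection{Expressions of $\rho,p$ and $b$}
We use the unknown $U=(r,v,w)\in\R^7$ defined by
\begin{equation}\label{change}
p=e^{\gamma r},\qquad b=e^rw,\qquad\text{so that }\rho=\sigma e^r\text{ with }\sigma:=\rho_0p_0^{-1/\gamma}.
\end{equation}
The coefficient $\sigma$ may jump across $\Sigma$. With $q=p+\frac12|b|^2$, the evolution equations in \eqref{mhd} are equivalent to
\begin{equation}\label{mhdU}
\dt\eta=v,\qquad \dt r+\diva v=0,\qquad \rho\dt v+\naba q=b\cdot\naba b,\qquad \dt w=w\cdot\naba v .
\end{equation}
Introduce the time-independent vector field
\[
D:=w_0\cdot\nabo=\beta\cdot\nabla,\qquad \beta:=\cA_0^Tw_0 .
\]
By the chain rule, every map $\eta$ with $J\neq0$ satisfies
\begin{equation}\label{chain}
D=(D\eta)\cdot\naba,\qquad\text{and in particular}\qquad D\eta\cdot\cN=J\beta_3 .
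\end{equation}

\begin{prop}\label{cauchy}
Solutions of \eqref{mhdU}, including formal power series in $t$, satisfy Cauchy's integral $w=D\eta$, and $\dt(b\cdot\cN)=0$.
\end{prop}
\begin{proof}
By \eqref{chain}, $\dt D\eta=Dv=(D\eta)\cdot\naba v$. Thus $D\eta$ and $w$ solve the same linear ODE with the same initial value. Then $b\cdot\cN=e^rJ\beta_3$, and $\dt(e^rJ)=0$ since $\dt J=J\diva v$.
\end{proof}

\section{Main results}

\subsection{Statement of the results}
We write $\norm{\cdot}_k$ for the norm of $H^k(\Omega_+)\times H^k(\Omega_-)$ and $|\cdot|_k$ for that of $H^k(\Sigma)$, and set
\[
\tn{f}_k^2:=\sum_{j=0}^k\norm{\dt^jf}_{k-j}^2,\qquad \cE_m:=\tn{(p,v,b)}_m^2+\norm{\eta}_m^2+|\eta|_m^2 .
\]
Differentiating the evolution equations in time expresses $\dt^j(p,v,b)(0)$ through the data. With $\Pi_0$ the orthogonal projection onto $\cN_0^\perp$, the compatibility conditions of order $m-1$ are
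\begin{equation}\label{compat}
\jump{\dt^jp(0)}=0,\ \ \jump{\dt^jv(0)}=\Pi_0\jump{\dt^jb(0)}=0\text{ on }\Sigma,\quad \dt^jv(0)=0\text{ on }\Sigma_\pm,\quad 0\le j\le m-1 .
\end{equation}
The following is the main theorem of \cite{WX}.

\begin{thm}\label{main}
Let $m\ge4$ be an integer and $c_0>0$. Let $\eta_0\in H^m(\Omega_\pm)\cap H^m(\Sigma)$ and $p_0,v_0,b_0,\rho_0\in H^m(\Omega_\pm)$ satisfy \eqref{compat} and
\begin{gather}
\jump{\eta_0}=\jump{\p_3\eta_0}=0\text{ on }\Sigma,\qquad \eta_{0,3}=\pm1\text{ on }\Sigma_\pm,\label{hyp1}\\
\Div_{\cA_0}b_0=0\text{ in }\Omega,\qquad \jump{b_0}\cdot\cN_0=0\text{ on }\Sigma,\label{hyp2}\\
\rho_0,\,p_0,\,|J_0|\ge c_0\text{ in }\Omega,\qquad |b_0\cdot\cN_0|\ge c_0\text{ on }\Sigma\cup\Sigma_\pm .\label{hyp3}
\end{gather}
Then, for some $T_0>0$, problem \eqref{mhd} has a solution on $[0,T_0]$ with
\begin{equation}\label{bound}
\sup_{[0,T_0]}\cE_m\le \mathcal{P}\big(\norm{(\eta_0,p_0,v_0,b_0,\rho_0)}_m^2+|\eta_0|_m^2\big),
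\end{equation}
where $\mathcal P$ is a polynomial depending only on $m,\gamma,c_0$. It is the only solution on $[0,T_0]$ with bounded $\cE_m$.
\end{thm}

\begin{rem}
The time $T_0$ depends only on $m,\gamma,c_0$ and the norms of the data in \eqref{bound}. The uniqueness proof uses only that $\eta,p,v,b\in W^{2,\infty}((0,T_0)\times\Omega_\pm)$.
\end{rem}

\subsection{Strategy of the uniform estimates}
We freeze the coefficients of \eqref{mhdU} at the previous iterate and solve the resulting symmetric system $LU=S\dt U+S_i\p_i^\cA U=0$. A tangential derivative of $U$ of order $m$, and also the difference of two iterates, satisfies an equation of the form
\[
LV=\p_i^\cA\xi_k\,S_iG_k+F,\qquad G_k=\p_k^\cA U,
\]
where $\xi$ is the corresponding variation of the frozen flow map. The gradient of $\xi$ is not controlled. Alinhac's unknown $V-\xi_kG_k$ removes it, but this unknown jumps across $\Sigma$. In \cite{WX} the resulting surface integrals are written as time derivatives. That step needs $\xi$ to be the variation of the flow map of $U$ itself, and so is not available in an iteration.

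We remove the jump instead, by using
\[
W=V-\xi_kG_k+\chi_kY_k .
\]
Here $\chi=\xi$ on $\Sigma$, and $Y_k$ is the variation of the state that changes neither the velocity nor the total pressure and exerts the same traction as $G_k$. It exists because $b\cdot\cN\ne0$. The energy flux of $W$ is then continuous across $\Sigma$. Moreover $L(\chi_kY_k)$ contains no derivatives of $\chi$ other than $\dt\chi$ and $D\chi$, and these are controlled because $\dt\eta=v$ and $D\eta=w$. This is Lemma \ref{key}. With it, the problem can be treated like a symmetric hyperbolic system in a fixed domain.

\subsection{Notation}\label{notation}
Repeated indices are summed from $1$ to $3$. A vector $W\in\R^7$ is written $(W_r,W_v,W_w)$. We fix $\kappa\in C_c^\infty(-1,1)$ with $\kappa=1$ near $0$. For $\al\in\mathbb{N}^{1+3}$,
\[
\p^\al=\dt^{\al_0}\p_1^{\al_1}\p_2^{\al_2}\p_3^{\al_3},\qquad Z^\al=\dt^{\al_0}\p_1^{\al_1}\p_2^{\al_2}\big(x_3(1-x_3^2)\p_3\big)^{\al_3}.
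\]
The operators $Z^\al$ are tangential to $\Sigma\cup\Sigma_\pm$, and $[Z^\al,\p_3]$ has order at most $|\al|$.

The letter $\cM\ge1$ stands for any quantity of the form of the right side of \eqref{bound}. The letter $K$ stands for any polynomial in $\cM$ and in the radius $R$ introduced in Section \ref{sec4}. Neither depends on the time $T$ or on the smoothing parameter $\delta$, and $\cM$ does not depend on $R$.

Since $\beta\in H^{m-1}\subset W^{1,\infty}$, by \eqref{hyp3} there is $\iota\in(0,\frac14)$ with $\iota^{-1}\le\cM$ such that
\begin{equation}\label{collar}
|\beta_3|^{-1}\le\cM,\quad \iota|\nabla(\beta/\beta_3)|\le1\quad\text{in }\Omega^\iota:=\{x\in\Omega:\operatorname{dist}(x,\Sigma\cup\Sigma_\pm)<\iota\}.
\end{equation}

We use the Sobolev product rule $H^{k-i}\cdot H^{k-j}\subset H^{k-i-j}$ for $k\ge2$, $i+j\le k$. It shows that $\tn{\cdot}_k$ is an algebra norm up to a constant, and that $\tn{\Phi(g)}_k\le C_\Phi(1+\tn g_k)^k$ for $2\le k\le m$. Here $C_\Phi$ is a multiple of a bound for the derivatives of $\Phi$ of order at most $m$ on the range of $g$. As $m-2\ge2$, it also gives
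\begin{align}
\norm{[\p^\al,f]g}_0+\norm{[Z^\al,f]g}_0&\le C\tn f_{m-1}\tn g_{m-2},&&|\al|=m-1,\label{comm}\\
\norm{Z^\al\Phi(g)-\Phi'(g)Z^\al g}_0&\le C_\Phi(1+\tn g_{m-1})^m,&&|\al|=m.\label{top}
\end{align}
Indeed, if $Z^\al=Z^{\al'}Z$ with $Z$ of first order, the function in \eqref{top} is $[Z^{\al'},\Phi'(g)]Zg$. The same estimates hold on $\Omega^\iota$, with constants polynomial in $\iota^{-1}$.

\section{Linear approximation}

\subsection{Basic states and the symmetric form}
To a pair $(\bar\eta,\bar r)$ on $[0,T]\times\Omega$ we associate
\[
\bar U=(\bar r,\bar v,\bar w):=(\bar r,\dt\bar\eta,D\bar\eta),
\]
and $\bar p,\bar b,\bar\rho$ by \eqref{change}. We call the pair a \emph{basic state} if $\bar U$ and $\nabla\bar\eta$ are Lipschitz, $\det\nabla\bar\eta\neq0$, and
\begin{equation}\label{state}
(\bar\eta,\bar U)|_{t=0}=(\eta_0,U_0),\qquad \jump{\bar r}=0,\ \jump{\bar\eta}=\jump{\p_3\bar\eta}=0\text{ on }\Sigma,\qquad \bar\eta=\eta_0\text{ on }\Sigma_\pm .
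\end{equation}
Then $\bar U$ and $\nabla\bar\eta$ are continuous across $\Sigma$. Once a basic state is given, $\cA,J,\cN$ refer to $\bar\eta$. By \eqref{chain},
\begin{equation}\label{bD}
\bar b\cdot\naba=e^{\bar r}D,\qquad\text{and}\qquad \bar b\cdot\cN=e^{\bar r}J\beta_3\ne0\ \text{ in }\Omega^\iota .
\end{equation}

The variations of $b$, of $q$ and of the traction in a direction $W\in\R^7$ are
\[
\cB W:=e^{\bar r}W_w+\bar b\,W_r,\qquad \cQ W:=\gamma\bar p\,W_r+\bar b\cdot\cB W,\qquad \cT W:=(\cQ W)\cN-(\bar b\cdot\cN)\cB W .
\]
These linear maps do not involve $\sigma$, so they are continuous across $\Sigma$. The map $W\mapsto(\cQ W,W_v,\cB W)$ is an isomorphism of $\R^7$. Define symmetric matrices $S>0$ and $S_i$ by
\begin{align*}
X\cdot SW&=\gamma\bar p\,X_rW_r+\bar\rho\,X_v\cdot W_v+\cB X\cdot\cB W,\\
X\cdot S_iW&=(\cQ X)W_{v,i}+(\cQ W)X_{v,i}-\bar b_i\,(\cB X\cdot W_v+\cB W\cdot X_v),
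\end{align*}
and let $L:=S\dt+S_i\p_i^\cA$. Then
\begin{align*}
X\cdot LU={}&(\cQ X)(\dt r+\diva v)+e^{\bar r}\cB X\cdot(\dt w-\bar w\cdot\naba v)\\
&+X_{v,i}\big(\bar\rho\dt v_i+\cQ\p_i^\cA U-\bar b_j(\cB\p_j^\cA U)_i\big).
\end{align*}
Hence $LU=0$ is equivalent to
\begin{equation}\label{lin}
\dt r+\diva v=0,\qquad \bar\rho\dt v_i+\cQ\p_i^\cA U-\bar b_j(\cB\p_j^\cA U)_i=0,\qquad \dt w=Dv,
\end{equation}
and for $U=\bar U$ this is \eqref{mhdU}.

\begin{lem}\label{alg}
Let $S_\cN=\cN_iS_i$. At points where $\bar b\cdot\cN\ne0$ the following hold.

$(i)$ $W\cdot S_\cN W=2W_v\cdot\cT W$.

$(ii)$ The map $W\mapsto(W_v,\cT W,\cN\cdot\cB W)$ is an isomorphism of $\R^7$. The matrix $S_\cN$ has three positive and three negative eigenvalues, and $\ker S_\cN=\{W_v=\cT W=0\}=\R(0,0,\cN)$.

$(iii)$ If $Y_v=0$ and $\cQ Y=0$, then $S_iY=-\bar b_i\,(0,\cB Y,0)$ and $\cT Y=-(\bar b\cdot\cN)\cB Y$.
\end{lem}
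\begin{proof}
$(i)$ and $(iii)$ are read off from the definitions. Since $\cN\cdot\cT W=|\cN|^2\cQ W-(\bar b\cdot\cN)\,\cN\cdot\cB W$, the quantities $\cT W$ and $\cN\cdot\cB W$ determine $\cQ W$, and then $\cB W$. This gives the isomorphism. The rest of $(ii)$ follows from $(i)$ and $\cT(0,0,\cN)=0$.
\end{proof}

\subsection{Smoothed initial data}
Let $U^{(j)}=(r^{(j)},v^{(j)},w^{(j)})$ be the value of $\dt^jU(0)$ computed from \eqref{mhdU}. By the product rule and induction on $j\le m$, $U^{(j)}\in H^{m-j}$ depends continuously on $(\eta_0,U_0,\sigma)\in H^m$, and
\begin{equation}\label{jets}
\sum_{j=0}^m\norm{U^{(j)}}_{m-j}\le\cM .
\end{equation}

\begin{lem}\label{data}
There are $C^\infty$ data $(\eta_0^\delta,U_0^\delta,\sigma^\delta)$ that converge to $(\eta_0,U_0,\sigma)$ in $H^m(\Omega_\pm)$ as $\delta\to0$, with $\eta_0^\delta\to\eta_0$ in $H^m(\Sigma)$, and that satisfy \eqref{hyp1} and, for all $j\ge0$,
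\begin{equation}\label{compatU}
\jump{U^{(j)}}=0\text{ on }\Sigma,\qquad v^{(j)}=0\text{ on }\Sigma_\pm .
\end{equation}
\end{lem}

The proof is in Appendix \ref{app}. From here to the end of Section \ref{sec7} we work with these data and the corresponding $D$, and omit the index $\delta$. For small $\delta$, the bounds \eqref{hyp3} (with $c_0/2$), \eqref{collar} and \eqref{jets} hold uniformly. The smoothed field need not be divergence free.

\subsection{Solvability of the linear problem}
Call a pair $(\bar\eta,\bar r)$ \emph{admissible} if it is $C^\infty$, satisfies \eqref{state}, and has at $t=0$ the Taylor series of the formal solution of \eqref{mhdU}. By Proposition \ref{cauchy}, $\dt^j\bar U(0)=U^{(j)}$ for all $j$ in this case. One step of the iteration consists in solving
\begin{equation}\label{linpb}
LU=0\text{ in }\Omega,\qquad \jump{v}=\jump{\cT U}=0\text{ on }\Sigma,\qquad v=0\text{ on }\Sigma_\pm,\qquad U|_{t=0}=U_0 .
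\end{equation}

We use the following classical result \cite{R,G,S}. It is the $C^\infty$ case of the regularity theory for characteristic boundaries of constant multiplicity; the assumption on $F$ makes the compatibility conditions of all orders trivial.

\begin{thm}\label{classical}
Let $\mathcal O\subset\R^3$ be a smooth bounded domain with outer normal $\nu$. Let $A_0,\dots,A_3\in C^\infty([0,T]\times\overline{\mathcal O})$ be symmetric matrices, with $A_0>0$ and with $\nu_jA_j$ of constant rank on $[0,T]\times\p\mathcal O$. Let $M(t,x)$ be a smooth family of subspaces on which $\nu_jA_j\ge0$, of dimension equal to the number of nonnegative eigenvalues of $\nu_jA_j$. If $F\in C^\infty([0,T]\times\overline{\mathcal O})$ vanishes to infinite order at $t=0$, there is a unique $V\in C^\infty([0,T]\times\overline{\mathcal O})$ with $A_0\dt V+A_j\p_jV=F$, $V\in M$ on $[0,T]\times\p\mathcal O$, and $V|_{t=0}=0$.
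\end{thm}

\begin{prop}\label{solve}
Let $(\bar\eta,\bar r)$ be admissible on $[0,T]$ with $J\ne0$. Then \eqref{linpb} has a unique $C^\infty$ solution $U=(r,v,w)$, and
\begin{equation}\label{jumps}
\jump{U}=0,\qquad\jump{\nabla v}=0\quad\text{on }\Sigma .
\end{equation}
With $\eta:=\eta_0+\int_0^tv$, the pair $\Gamma(\bar\eta,\bar r):=(\eta,r)$ is admissible, and $U=(r,\dt\eta,D\eta)$.
\end{prop}
\begin{proof}
Reflect $\Omega_-$ onto $\Omega_+$, which is diffeomorphic to a toroidal shell in $\R^3$. This gives a symmetric system for $14$ unknowns. By Lemma \ref{alg}, on both boundary components the boundary matrix has six positive, six negative and two zero eigenvalues, and the boundary conditions define a subspace of dimension $8$ on which its quadratic form vanishes. The function $\bar U$ satisfies the initial and boundary conditions, and $L\bar U$ vanishes to infinite order at $t=0$. Theorem \ref{classical} with $F=-L\bar U$ gives $U-\bar U$. By the equation, $U-\bar U$ also vanishes to infinite order at $t=0$.

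By Lemma \ref{alg}$(ii)$, $\jump{r}=0$ and $\jump{w}$ is parallel to $\cN$. The jumps of the first and third equations in \eqref{lin} give
\[
\cN\cdot\jump{\p_3v}=0,\qquad \dt\jump{w}=\beta_3\jump{\p_3v}.
\]
Hence $\dt|\jump{w}|^2=0$. So $\jump{w}=0$, and then $\jump{\p_3v}=0$. This proves \eqref{jumps}. Finally $w=D\eta$, since $\dt w=Dv$ and $w_0=D\eta_0$, and \eqref{state} for $(\eta,r)$ follows by integration in time.
\end{proof}

\section{Transported estimates}\label{sec4}

For $R\ge1$ let
\[
\cK(T,R):=\Big\{(\bar\eta,\bar r)\text{ admissible on }[0,T]:\ \sup_{[0,T]}\tn{\bar U}_m\le R\Big\}.
\]
In Sections \ref{sec4}--\ref{sec6} we fix $(\bar\eta,\bar r)\in\cK(T,R)$ and assume $TR\le1/\cM$ for a sufficiently large $\cM$. We have $|\nabla\bar\eta-\nabla\eta_0|+|\bar r-r_0|\le CTR$. Together with \eqref{jets}, \eqref{bD} and integration in time, this gives
\begin{equation}\label{low}
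\tn{\bar\eta}_m+\tn{\bar U}_{m-1}\le\cM,\qquad \sigma^{-1}+e^{\pm\bar r}+|J|^{-1}\le\cM\text{ in }\Omega,\qquad |\bar b\cdot\cN|^{-1}+|\cN|^{-1}\le\cM\text{ in }\Omega^\iota .
\end{equation}
In particular $(\bar\eta,\bar r)$ is a basic state. Every coefficient in these three sections is a polynomial in $\sigma^{\pm1}$, $e^{\pm\bar r}$, $e^{\pm\gamma\bar r}$, $\bar w$, $\nabla\bar\eta$, $J^{-1}$, in their initial values and, on $\Omega^\iota$, in $(\bar b\cdot\cN)^{-1}$ and $|\cN|^{-2}$. So the constants $C_\Phi$ of Section \ref{notation} are at most $\cM$.

Let $U$ be the solution of \eqref{linpb}, and put
\[
\cG:=\sup_{[0,T]}\tn U_m<\infty,\qquad d:=\diva w+Dr .
\]

\begin{prop}\label{transport}
On $[0,T]$ one has $\tn U_{m-1}+\tn d_{m-1}\le\cM+KT\cG$.
\end{prop}
\begin{proof}
We have $[\dt,\p_i^\cA]=-\p_i^\cA\bar v_k\,\p_k^\cA$. Since $D=\bar w\cdot\naba$ and the $\p_i^\cA$ commute, also $[D,\p_i^\cA]=-\p_i^\cA\bar w_k\,\p_k^\cA$. The first and third equations in \eqref{lin} therefore give
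\begin{equation}\label{diveq}
\dt d=\p_i^\cA\bar w_k\,\p_k^\cA v_i-\p_i^\cA\bar v_k\,\p_k^\cA w_i .
\end{equation}
Thus $\tn{\dt U}_{m-1}+\tn{\dt d}_{m-1}\le K\cG$. Integrate in time and use \eqref{jets}.
\end{proof}

\section{Tangential energy estimates}\label{sec5}

The next lemma is the core of the proof. It holds for an arbitrary basic state, for the smoothed as well as the original data. We denote by $\Lambda$ constants that depend polynomially on the Lipschitz norms of $\sigma,\bar U,\nabla\bar\eta$, on the suprema of $\sigma^{-1},e^{\pm\bar r},|J|^{-1}$, and on the supremum of $|\beta_3|^{-1}$ in $\Omega^\iota$. Under \eqref{low} one has $\Lambda\le\cM$, because $m-1\ge3$.

\begin{lem}\label{key}
Let $V,G_1,G_2,G_3$, with values in $\R^7$, and $\xi,\chi$, with values in $\R^3$, be Lipschitz on $[0,T]\times\Omega_\pm$, with $\chi$ supported in $\{|x_3|<\iota\}$. Suppose that
\begin{equation}\label{keyeq}
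\begin{cases}
LV=\p_i^\cA\xi_k\,S_iG_k+F&\text{in }\Omega,\\
\jump{V}=0,\quad \jump{\xi}=\jump{(G_k)_v}=0,\quad \chi=\xi&\text{on }\Sigma,\\
V_v=\xi_k(G_k)_v=0&\text{on }\Sigma_\pm .
\end{cases}
\end{equation}
Then, with the norms of $G$ taken over $(0,T)\times\Omega_\pm$,
\begin{align*}
\norm{V(t)}_0\le\Lambda e^{\Lambda t}\Big(&\norm{V(0)}_0+\norm{G}_{L^\infty}\sup_{[0,t]}\norm{(\xi,\chi)}_0\\
&+\int_0^t\big(\norm{F}_0+\norm{G}_{W^{1,\infty}}\norm{(\xi,\chi,\dt\xi,\dt\chi,D\chi)}_0\big)\Big).
\end{align*}
\end{lem}
\begin{proof}
For $|x_3|<\iota$ define $Y_k\in\R^7$ by
\[
(Y_k)_v=0,\qquad\cQ Y_k=0,\qquad\cB Y_k=-(\bar b\cdot\cN)^{-1}\cT G_k .
\]
Thus $Y_k$ is $G_k$ multiplied by a matrix of Lipschitz norm at most $\Lambda$, and $\cT Y_k=\cT G_k$. Set
\begin{equation}\label{good}
W:=V-\xi_kG_k+\chi_kY_k .
\end{equation}
By Lemma \ref{alg}$(iii)$ and \eqref{bD}, $\p_i^\cA\chi_k\,S_iY_k=-e^{\bar r}D\chi_k\,(0,\cB Y_k,0)$. Hence \eqref{keyeq} gives
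\begin{equation}\label{LW}
LW=F-\xi_kLG_k-\dt\xi_k\,SG_k+\chi_kLY_k+\dt\chi_k\,SY_k-e^{\bar r}D\chi_k\,(0,\cB Y_k,0).
\end{equation}

The velocity component $W_v=V_v-\xi_k(G_k)_v$ is continuous across $\Sigma$ and vanishes on $\Sigma_\pm$. On both sides of $\Sigma$ we have $\cT W=\cT V$, which is continuous too. So the vertical energy flux
\[
\cA_{i3}\,W\cdot S_iW=2J^{-1}W_v\cdot\cT W
\]
is continuous across $\Sigma$ and vanishes on $\Sigma_\pm$. Integration by parts thus produces no boundary term:
\[
\frac{d}{dt}\int_\Omega W\cdot SW=\int_\Omega 2W\cdot LW+W\cdot\big(\dt S+\p_j(\cA_{ij}S_i)\big)W .
\]
Gronwall's inequality yields $\norm{W(t)}_0\le\Lambda e^{\Lambda t}(\norm{W(0)}_0+\int_0^t\norm{LW}_0)$. Now insert \eqref{good} and \eqref{LW}.
\end{proof}

We shall take $\xi=Z^\al\bar\eta$ with $|\al|=m$. The coefficients of $D$ are bounded only in $H^{m-1}$, so $D\xi$ is not controlled and $\chi$ cannot simply be a cutoff of $\xi$. This is where the hypothesis $\eta_0\in H^m(\Sigma)$ is used.

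\begin{lem}\label{chilem}
For $|\al|=m$ there is a smooth $\chi$, supported in $\{|x_3|<\iota\}$, such that on $[0,T]$
\[
\chi=Z^\al\bar\eta\text{ on }\Sigma,\qquad \norm{\chi}_0\le\cM,\qquad\norm{\dt\chi}_0+\norm{D\chi}_0\le K .
\]
Moreover, $|\bar\eta|_m\le K$ on $[0,T]$.
\end{lem}
\begin{proof}
Regard $\eta_0$ as constant in time and let $\Xi:=Z^\al\bar\eta-Z^\al\eta_0\cdot\nabo\bar\eta$. Apply \eqref{top} to $\bar w=w_0\cdot\nabo\bar\eta$, as a function of $(w_0,\nabla\eta_0,\nabla\bar\eta)$, and commute $Z^\al$ with $\nabla$. The differential of $\cA_{ij}$ in the direction $\nabla\xi$ is $-\cA_{il}\p_l\xi_k\cA_{kj}$, so
\[
\norm{Z^\al\bar w-DZ^\al\bar\eta+(DZ^\al\eta_0)\cdot\nabo\bar\eta}_0\le\cM .
\]
The space-time Lipschitz norm of $\nabo\bar\eta$ is at most $\cM$, and $\dt Z^\al\bar\eta=Z^\al\bar v$. Hence $\norm{\Xi}_0\le\cM$ and $\norm{\dt\Xi}_0+\norm{D\Xi}_0\le K$.

On each side of $\Sigma$, for $|x_3|<\iota$, let $\zeta(x)$ solve $D\zeta=0$ with $\zeta=Z^\al\eta_0$ on $\Sigma$. This is a transport equation with $x_3$ as evolution variable. By \eqref{collar}, its $L^2$ estimate gives $\norm{\zeta(\cdot,x_3)}_{L^2(\mathbb{T}^2)}\le C|\eta_0|_m$. Then
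\[
\chi:=\kappa(x_3/\iota)\,(\Xi+\zeta\cdot\nabo\bar\eta)
\]
has the stated properties. Finally, $\beta_3$ has a fixed sign on $\Sigma$, so the divergence theorem gives
\[
\int_\Sigma|\beta_3|\,|Z^\al\bar\eta|^2=\Big|\int_{\Omega_+}2\chi\cdot D\chi+|\chi|^2\Div\beta\,\Big|\le K .
\]
Together with $|\bar\eta|_{m-1}\le C\norm{\bar\eta}_m$, this bounds $|\bar\eta|_m$.
\end{proof}

\begin{prop}\label{tangential}
For $|\al|=m$ one has $\norm{Z^\al U}_0\le\cM+KT\cG$ on $[0,T]$.
\end{prop}
\begin{proof}
Let $V=Z^\al U$, $\xi=Z^\al\bar\eta$, $G_k=\p_k^\cA U$, and take $\chi$ from Lemma \ref{chilem}. Apply \eqref{top} to $LU$, as a function of $(\sigma,\bar U,\nabla\bar\eta,\dt U,\nabla U)$, and commute $Z^\al$ with $\nabla$. The last two arguments contribute $LV$, and $\nabla\bar\eta$ contributes $-\p_i^\cA\xi_k\,S_iG_k$. What remains are the terms containing $Z^\al\sigma$, $Z^\al\bar U$, $[Z^\al,\p_3]\bar\eta$ or $[Z^\al,\p_3]U$, and the remainder in \eqref{top}. They are linear in $U$, and bounded in $L^2$ by $K$ when $\tn U_m\le1$. So the equation in \eqref{keyeq} holds with $\norm{F}_0\le K\cG$.

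The conditions on $\Sigma$ follow from \eqref{state} and \eqref{jumps}. On $\Sigma_\pm$ we have $v=0$ and $\bar\eta_3=\pm1$. Therefore $V_v=0$, $\xi_3=0$ and $\cN$ is parallel to $e_3$ there, so $\xi_k(G_k)_v=J^{-1}(\xi\cdot\cN)\p_3v=0$.

By Sobolev's embedding and Proposition \ref{transport},
\[
\norm{G}_{L^\infty}\le\cM\sup_{[0,T]}\tn U_3\le\cM+KT\cG,\qquad \norm{G}_{W^{1,\infty}}\le\cM\sup_{[0,T]}\tn U_4\le\cM\cG .
\]
Also $\norm{V(0)}_0+\norm{\xi}_0\le\cM$, $\norm{\dt\xi}_0\le K$ and $\Lambda T\le1$. The claim now follows from Lemma \ref{key}.
\end{proof}

\section{Normal derivatives estimates}\label{sec6}

\begin{prop}\label{normal}
One has $\cG\le\cM+KT\cG$.
\end{prop}
\begin{proof}
Outside $\Omega^\iota$ we have $|x_3(1-x_3^2)|\ge\iota/2$, so there Propositions \ref{transport} and \ref{tangential} bound all derivatives of order at most $m$.

In $\Omega^\iota$, consider the third and second equations in \eqref{lin} and the identity $e^{\bar r}d=(\cB\p_i^\cA U)_i$. Their terms containing $\p_3U$ are, respectively,
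\[
\beta_3\,\p_3v,\qquad J^{-1}\cT\p_3U,\qquad J^{-1}\cN\cdot\cB\p_3U .
\]
By Lemma \ref{alg}$(ii)$ we can solve for $\p_3U$:
\[
\p_3U=\Psi\,(\dt U,\p_1U,\p_2U,d)^T\quad\text{in }\Omega^\iota,
\]
with a matrix $\Psi=\Psi(\sigma,\bar U,\nabla\bar\eta)$ such that $\tn\Psi_{m-1}\le\cM$ on $\Omega^\iota$. Let $n_k$ be the sum of $\norm{\p^\al U}_{L^2(\Omega^\iota)}$ over $|\al|=m$ with $\al_3=k$. Differentiating $m-1$ times and using \eqref{comm}, we get
\[
n_{k+1}\le\cM\big(n_k+\tn d_{m-1}+\tn U_{m-1}\big),\qquad 0\le k\le m-1 .
\]
Proposition \ref{tangential} bounds $n_0$, and Proposition \ref{transport} bounds the other two terms.
\end{proof}

\section{The iteration on a $\delta$-independent time interval}\label{sec7}

\begin{thm}\label{invariant}
There are $R_0\le\cM$ and $T_0>0$, independent of $\delta$, such that $\cK(T_0,R_0)$ is nonempty and is mapped into itself by $\Gamma$.
\end{thm}
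\begin{proof}
Let $R_0$ be twice the larger of the constants $\cM$ in \eqref{jets} and Proposition \ref{normal}; it does not depend on $R$. For each $R\ge R_0$ choose $T_R>0$ so small that $T_RR\le1/\cM$ and $KT_R\le\frac12$. By Propositions \ref{solve} and \ref{normal},
\begin{equation}\label{improve}
\Gamma\,\cK(T,R)\subset\cK(T,R_0)\qquad\text{for }T\le T_R .
\end{equation}
Let $a_1,\dots,a_{m+2}$ solve the Vandermonde system $\sum_l a_l2^{-lj}=1$, $0\le j\le m+1$. Put $R_1=(1+\sum_l|a_l|)R_0$ and $T_0=T_{R_1}$. In view of \eqref{improve}, it remains to find one element of $\cK(T_0,R_0)$.

If $\eps_j\to0$ fast enough, the Borel sum
\[
(\eta_0,r_0)+\sum_{j\ge1}\frac{t^j}{j!}\,\kappa(t/\eps_j)\,(v^{(j-1)},r^{(j)})
\]
is $C^\infty$. It is admissible by \eqref{compatU}, since $\beta_3\jump{\p_3v^{(j-1)}}=\jump{Dv^{(j-1)}}=\jump{w^{(j)}}=0$. By \eqref{jets} and continuity, it belongs to $\cK(2^{-n}T_0,R_0)$ for some $n$, which may depend on $\delta$.

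We now double the time interval, using dilations as in the reflection method of \cite{H}. Let $f\in\cK(T,R_0)$ with $2T\le T_0$. For $0<\eps<T$ define on $[0,2T]$
\[
f^\sharp(t):=\sum_{l=1}^{m+2}a_lf(2^{-l}t),\qquad f^\eps:=f^\sharp+\kappa(t/\eps)(f-f^\sharp).
\]
The pair $f^\eps$ is admissible, because it equals $f$ near $t=0$ and $\sum_la_l=1$. The function $f-f^\sharp$ is smooth and $O(t^{m+2})$, so $f^\eps\to f^\sharp$ in $C^{m+1}$ as $\eps\to0$. As $D$ is independent of time, it follows that $f^\eps\in\cK(2T,R_1)$ for small $\eps$. Then $\Gamma f^\eps\in\cK(2T,R_0)$ by \eqref{improve}. After $n$ such steps we reach $T_0$.
\end{proof}

\section{Local well-posedness of \eqref{mhd}}

The second application of Lemma \ref{key} is to differences. Here the data may be the smoothed or the original ones.

\begin{lem}\label{difference}
For $l=1,2$, let $(\bar\eta^l,\bar r^l)$ be basic states on $[0,T]$ for the same data, and let $U^l\in W^{2,\infty}((0,T)\times\Omega_\pm)$ satisfy the corresponding problems \eqref{linpb} and \eqref{jumps}. Then
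\[
\norm{(U^1-U^2)(t)}_0\le C_*\int_0^t\norm{\bar U^1-\bar U^2}_0 ,
\]
where $C_*$ depends only on $T$, $\iota$, the constants $\Lambda$ of the two states and $\norm{U^2}_{W^{2,\infty}}$.
\end{lem}
\begin{proof}
Let $V=U^1-U^2$, $\xi=\bar\eta^1-\bar\eta^2$, $\chi=\kappa(x_3/\iota)\xi$ and $G_k=\p_k^{\cA^2}U^2$. The chain rule gives $\p_i^{\cA^2}-\p_i^{\cA^1}=\p_i^{\cA^1}\xi_k\,\p_k^{\cA^2}$. Hence, with superscripts referring to the two states,
\[
L^1V=(L^2-L^1)U^2=\p_i^{\cA^1}\xi_k\,S_i^1G_k+F,\qquad F=(S^2-S^1)\dt U^2+(S_i^2-S_i^1)G_i .
\]
The boundary conditions in \eqref{keyeq} hold by \eqref{state} and \eqref{jumps}; note that $\xi=0$ on $\Sigma_\pm$. Moreover $V(0)=0$ and
\[
|F|\le C_*|\bar U^1-\bar U^2|,\qquad \dt\xi=\bar v^1-\bar v^2,\qquad D\xi=\bar w^1-\bar w^2,\qquad \norm{\xi(t)}_0\le\int_0^t\norm{\bar v^1-\bar v^2}_0 .
\]
Apply Lemma \ref{key} with the first basic state.
\end{proof}

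\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} For each small $\delta$, start from an element of $\cK(T_0,R_0)$ and apply $\Gamma$ repeatedly. Denote the iterates by $(\eta^{n,\delta},U^{n,\delta})$. By Theorem \ref{invariant}, \eqref{low} and Lemma \ref{chilem} with $R=R_0$,
\begin{equation}\label{unif}
\tn{U^{n,\delta}}_m+\tn{\eta^{n,\delta}}_m+|\eta^{n,\delta}|_m\le\cM\qquad\text{on }[0,T_0].
\end{equation}
In particular the iterates are bounded in $W^{2,\infty}((0,T_0)\times\Omega_\pm)$. Lemma \ref{difference} and induction give
\[
\sup_{[0,T_0]}\norm{U^{n+1,\delta}-U^{n,\delta}}_0\le 2R_0\,(C_*T_0)^n/n!,
\]
with $C_*$ independent of $n$ and $\delta$.

Take $\delta=1/n$. By the Arzel\`a--Ascoli theorem, along a subsequence $(\eta^{n,1/n},U^{n,1/n})$ converges in $C^1([0,T_0]\times\overline{\Omega_\pm})$ to some $(\eta,U)$, and $U^{n+1,1/n}$ converges in $C^1$ to the same $U$. The coefficients $\sigma^\delta$ and $\beta^\delta$ converge uniformly. Therefore $(\eta,r)$ is a basic state for the original data, $U=(r,\dt\eta,D\eta)$, and $U$ satisfies \eqref{linpb} and \eqref{jumps} with $\bar U=U$. This gives \eqref{mhdU} with all the initial and boundary conditions in \eqref{mhd}. For $\bar U=U$ we have $d=e^{-r}\diva b$, and the right side of \eqref{diveq} vanishes. So $\diva b=0$ by \eqref{hyp2}, and \eqref{mhd} is solved.

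The bound \eqref{unif} passes to the limit for a.e.\ $t$ by weak-$*$ lower semicontinuity. It then holds for every $t$. Indeed, $\eta$ and $\dt^jU$, $j<m$, are continuous in time with values in $L^2$, hence weakly continuous in the spaces in which they are bounded; and the equations, differentiated $m-1$ times in $t$, show that $\dt^mU$ is weakly continuous in $L^2$. Since $(p,b)=(e^{\gamma r},e^rw)$ and $e^{r}\le\cM$, we obtain \eqref{bound}.

\emph{Uniqueness.} A solution with bounded $\cE_m$ has $\eta,U\in W^{2,\infty}$, and $w=D\eta$ by Proposition \ref{cauchy}. On $\Sigma$, $\jump{v}=0$ gives $\jump{\eta}=0$. Then $\beta_3\jump{\p_3\eta}=\jump{w}=0$, and so $\jump{\nabla v}=0$. Thus $(\eta,r)$ is a basic state, and $U=\bar U$ satisfies \eqref{linpb} and \eqref{jumps}. For two such solutions, Lemma \ref{difference} and Gronwall's inequality give $U^1=U^2$, and hence $\eta^1=\eta^2$.
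\end{proof}

\appendix

\section{Smoothing initial data}\label{app}

\begin{proof}[Proof of Lemma \ref{data}]
\emph{Step 1: structure of the conditions.} In this step all matrices are evaluated at the data. Writing \eqref{mhdU} as $\dt U=-S^{-1}S_i\p_i^\cA U$, $\dt\eta=v$, we find by induction that
\begin{equation}\label{Ej}
U^{(j)}=E^j\p_3^jU_0+F_j,\qquad E:=-J^{-1}S^{-1}S_\cN,\qquad j\ge1,
\end{equation}
where the derivatives of $U_0$ that occur in $F_j$ contain $\p_3$ fewer than $j$ times. The matrix $E$ is self-adjoint for the scalar product defined by $S$. On $\Sigma\cup\Sigma_\pm$ its kernel is $\R(0,0,\cN)$ by Lemma \ref{alg}, so it is an automorphism of the $S$-orthogonal complement
\[
\cR=\{W\in\R^7:\ \cN\cdot\cB W=0\}.
\]
Its inverse on $\cR$ is the restriction of $H:=(E+\pi)^{-1}$, where $\pi$ is the $S$-orthogonal projection onto the kernel. The matrix $H$ is a smooth function of $(\sigma,U_0,\nabla\eta_0)$.

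Clearly $(0,v^{(j)},0)\in\cR$. Suppose that \eqref{hyp1} holds, $j\ge1$, and $\jump{U^{(i)}}=0$ for $i<j$. Then
\begin{equation}\label{range}
\jump{\dt^jp(0)}=\gamma p_0\jump{r^{(j)}},\qquad \jump{\dt^jb(0)}=\cB\jump{U^{(j)}},\qquad \jump{U^{(j)}}\in\cR .
\end{equation}
The first two statements are the chain rule. For the third, take the jump of the identity $\dt^j(b\cdot\cN)(0)=0$ from Proposition \ref{cauchy}. The vectors $\dt^i\cN(0)$, $i\le j$, contain only horizontal derivatives of $\eta_0,v^{(0)},\dots,v^{(j-1)}$ and do not jump. Hence $\cN_0\cdot\jump{\dt^jb(0)}=0$.

For $j\le m-1$ the identity $\dt^j(b\cdot\cN)(0)=0$ extends to $H^m$ data by density, so \eqref{range} holds for them too. The given data satisfy $\jump{U_0}=0$ by \eqref{compat} and \eqref{hyp2}. By \eqref{compat}, \eqref{range} and induction, they satisfy \eqref{compatU} for all $j\le m-1$.

\emph{Step 2: order zero.} The map sending $f\in H^m(\Omega_\pm)$ to the traces $\p_3^if\in H^{m-i-1/2}(\p\Omega_\pm)$, $i<m$, has a bounded linear right inverse that preserves smoothness \cite{LM}. Approximate $(\eta_0,U_0,\sigma)$ in $H^m(\Omega_\pm)$ by smooth functions. Using the right inverse, replace the traces of the approximations of $\eta_0$, $\p_3\eta_0$ and $U_0$ by horizontal mollifications of the original traces. These corrections tend to zero in $H^m$. We obtain smooth data that converge as required and satisfy \eqref{hyp1}, and \eqref{compatU} for $j=0$. From now on only $U_0^\delta$ is changed.

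\emph{Step 3: higher orders.} Suppose that the current data satisfy \eqref{compatU} at all orders less than $j$. Define
\[
g_j=-H_+^j\jump{U^{(j)}}\text{ on the upper side of }\Sigma,\qquad g_j=-H^j(0,v^{(j)},0)\text{ on }\Sigma_\pm,
\]
and $g_j=0$ on the lower side of $\Sigma$. Add to $U_0^\delta$ a smooth function $\phi_j$ with traces $\p_3^i\phi_j=0$ for $i<j$ and $\p_3^j\phi_j=g_j$. By \eqref{Ej}, this leaves the traces of $U^{(i)}$, $i<j$, unchanged and adds $E^jg_j$ to those of $U^{(j)}$. By \eqref{range}, \eqref{compatU} now holds at order $j$.

For $j\le m-1$ we take $\phi_j$ from the right inverse above. Inductively, the current data converge in $H^m$ to the given ones, which satisfy \eqref{compatU} at order $j$. So $\jump{U^{(j)}}$ and $v^{(j)}|_{\Sigma_\pm}$ tend to zero in $H^{m-j-1/2}(\mathbb{T}^2)$ as $\delta\to0$. The matrices $H$ are bounded in $H^{m-3/2}(\mathbb{T}^2)$, hence as multipliers of that space. Thus $\norm{\phi_j}_m\to0$.

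For $j\ge m$ we take $\phi_j=\kappa(y/\eps)\,y^jg_j/j!$ near each boundary component $\{x_3=c\}$ of $\Omega_\pm$, where $y=x_3-c$. Since $\norm{\phi_j}_j=O(\eps^{1/2})$, we can choose $\eps=\eps(j,\delta)$ so that $\norm{\phi_j}_j\le2^{-j}\delta$. Then $\sum_{j\ge m}\phi_j$ converges in every $H^k$, and its $H^m$ norm is at most $\delta$. The resulting data have all the stated properties.
\end{proof}

\end{document}
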